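\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Large subarrays of a random matrix with given margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which sets of entries of a large random matrix with prescribed row and column sums behave, in total variation, like independent variables. The $p\times p$ corner of a uniform $n\times n$ doubly stochastic matrix, multiplied by $n$, approaches an array of independent exponentials if and only if $p=o(n^{2/3})$. The range obtained by Chatterjee, Diaconis and Sly was $p=O(\sqrt n/\log n)$. More generally, the total variation distance is evaluated up to $o(1)$, uniformly over all sets of entries, which gives the limit profile across the transition. The same formula holds for transportation polytopes, contingency tables, binary matrices and graphs with given degrees, in the dense regime and under a nondegeneracy condition on the margins. The proof rests on a recursive approximation in which the unobserved part of the array is tilted anew after each entry. With a second order correction, this approximation remains valid far beyond the threshold for independence, on blocks covering any fixed proportion of the matrix smaller than one.
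\end{abstract}

\section{Context and scope}\label{sec:context}

This paper studies the joint law of many entries of a random array conditioned on all its row and column sums. In the basic example, $\X/n$ is uniform on the polytope of $n\times n$ doubly stochastic matrices. Then $\X$ is an array $\Y$ of independent standard exponential variables, conditioned to have all its $2n$ margins equal to $n$. Given a set $S$ of cells, we ask whether the restrictions $\X_S$ and $\Y_S$ satisfy
\begin{equation}\label{eq:question}
\lim_{n\to\infty}\tv(\X_S,\Y_S)=0 .
\end{equation}

For a single constraint this is the Gibbs conditional principle, whose range is well understood. Under regularity assumptions, $k$ out of $n$ summands conditioned on their total are asymptotically independent exactly when $k=o(n)$. Diaconis and Freedman \cite{DF} also found the limiting distance when $k$ is proportional to $n$; see \cite{DZ} for related results. For a matrix the number of constraints grows with its order, and every entry takes part in two of them. In the parallel problem for Haar orthogonal matrices, Jiang \cite{Jiang} showed that the threshold for a square corner is at side $\sqrt n$.

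Chatterjee, Diaconis and Sly \cite{CDS} proved (\ref{eq:question}) for a $p\times p$ corner with $p=O(\sqrt n/\log n)$. To our knowledge this range has not been enlarged, and the true one has remained unknown. Barvinok \cite{Bar} compared random contingency tables with arrays of independent geometric variables and raised the question of the law of their entries. It was taken up in \cite{DLP} and, for general base measures, by Lyu and Mukherjee \cite{LM}. For dense binary matrices and dense graphs with given degrees, asymptotic enumeration yields the probability of a prescribed pattern on a sufficiently sparse set of cells \cite{GM,McKay,IM}. In the nearly regular case this includes induced subgraphs on slightly more than $\sqrt n$ vertices.

We show that (\ref{eq:question}) holds if and only if $\sum_\ell k_\ell^2=o(n^2)$, where $k_\ell$ is the number of cells of $S$ in the row or column $\ell$. The distance is in fact computed up to $o(1)$ for every $S$. For a $p\times p$ corner of a doubly stochastic matrix with $p/n^{2/3}\to\gamma\in[0,\infty]$ the result reads
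\begin{equation}\label{eq:profile}
\lim_{n\to\infty}\tv(\X_S,\Y_S)=2\Phi(\gamma^{3/2}/2)-1,
\end{equation}
with $\Phi$ the standard normal distribution function. General entry laws and unequal margins are allowed. We do assume that the two dimensions are comparable and that the entry laws do not degenerate, so sparse tables are not covered.

The method comes from the work of Broniatowski and Caron \cite{BC} on a real random walk conditioned on its end value. They factor the density of a run into one-step conditional densities. Before each step they tilt the remaining summands so that the remaining constraint sits at its mean, where an Edgeworth expansion is accurate. We carry this idea to a constraint whose dimension is of order $n$. The tilt becomes a vector indexed by rows and columns, and the Edgeworth correction to the density of the margins is no longer small. However, its leading part cancels in a one-step ratio. The resulting scheme approximates $o(n^2)$ entries, and its corrected version a positive proportion of all entries. Its likelihood ratio with respect to the product law is an explicit martingale, from which (\ref{eq:profile}) is derived. The Fourier analysis behind the one-step estimate follows the pattern of the enumeration papers \cite{CM,BH,IM}, where the cubic term of the exponent is asymptotically normal and the quartic term is concentrated.

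Section~\ref{sec:arrays} constructs the recursive approximation. Section~\ref{sec:indep} uses it to compute the distance from independence, and Section~\ref{sec:graphs} extends both results to graphs with given degrees. Section~\ref{sec:appl} treats the classical models. The auxiliary estimates are proved in the Appendix.

\section{Arrays conditioned on their margins}\label{sec:arrays}

\subsection{Notation and hypotheses}

Consider an $m\times n$ array. Rows and columns are called \emph{lines}, and $V$ is the set of the $N:=m+n$ lines. A cell $e=\{i,j\}$ is identified with the pair of lines through it, so that a set of cells is a bipartite graph on $V$. Let $v_e\in\R^V$ be the indicator of this pair, and for $u\in\R^V$ put
\[
u(e):=\langle u,v_e\rangle=u_i+u_j .
\]
The margins of an array $(x_e)_{e\in T}$ form the vector $M(x):=\sum_{e\in T}x_ev_e$. It is orthogonal to the vector $\chi$ which equals $1$ on rows and $-1$ on columns.

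Let $\mu$ be a measure on $\R$ such that $\psi(\theta):=\log\int e^{\theta x}\mu(dx)$ is finite on a nonempty open interval $\Theta$. For $\theta\in\Theta$ the \emph{tilted} law
\[
\pi_\theta(dx):=e^{\theta x-\psi(\theta)}\mu(dx)
\]
has mean $\psi'(\theta)$, variance $\psi''(\theta)$ and third cumulant $\psi'''(\theta)$. Fix a compact set $K\subset\Theta$ and $\delta>0$. We make two assumptions.
\begin{itemize}
\item[(H1)] Either $\mu$ is carried by $\mathbb Z$ and the differences of its support points generate $\mathbb Z$ (lattice case), or every $\pi_\theta$ has a density of bounded variation on $\R$ (continuous case).
\item[(H2)] We have $\delta n\le m\le n$. The prescribed vector of margins equals $\sum_e\psi'(\theta_e)v_e$, where $\theta_e=a(e)\in K$ for all cells $e$ and some $a\in\R^V$. In the lattice case the margins are integers.
\end{itemize}
Condition (H2) is a tameness condition of the kind used in \cite{BH,LM}.

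Let $\Y$ have independent entries with laws $\pi_{\theta_e}$, and let $\X$ be $\Y$ conditioned on $M(\Y)=EM(\Y)$. Thus the law of $\X$ is the normalized restriction of the product density, or mass function, to the arrays with the prescribed margins. For every $u\in\R^V$,
\begin{equation}\label{eq:invariance}
\prod_e\exp(u(e)x_e)=\exp\langle u,M(x)\rangle .
\end{equation}
Hence a law conditioned on margins is unchanged when each $\theta_e$ is replaced by $\theta_e+u(e)$. The laws of $\X_S$ and $\Y_S$ are denoted by $P_S$ and $Q_S$, and $\tv$ is the supremum over events of the difference of probabilities.

A set $T$ of cells is \emph{$\delta$-connected} if each row is joined to each column by at least $\delta n^2$ walks of length three in $T$. Every line then contains at least $\delta n$ cells of $T$. A set $S$ is \emph{admissible} if its complement is $\delta$-connected. For instance, every subset of a block with at most $(1-\varepsilon)m$ rows and $(1-\varepsilon)n$ columns is admissible, after $\delta$ has been replaced by $\varepsilon^2\delta$.

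Throughout, $n$ is large. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\mu$, on $\delta$ and on the compact subset of $\Theta$ which contains the parameters.

\subsection{An approximation for one entry}

Let $T$ be $\delta$-connected and let $e\notin T$. Given parameters $\vartheta_f\in\Theta$ for $f\in T$, set
\[
\Sigma:=\sum_{f\in T}\psi''(\vartheta_f)v_fv_f^{\top},\qquad
\Gamma(f,f'):=\langle v_f,\Sigma^+v_{f'}\rangle,
\]
where $\Sigma^+$ is the Moore--Penrose inverse. Define
\begin{equation}\label{eq:alphabeta}
\alpha:=\frac12\sum_{f\in T}\psi'''(\vartheta_f)\Gamma(e,f)\Gamma(f,f),\qquad \beta:=\Gamma(e,e).
\end{equation}

\begin{proposition}\label{prop:one}
Assume \textup{(H1)} and $\delta n\le m\le n$. Let $\Z_f$, $f\in T\cup\{e\}$, be independent with laws $\pi_{\vartheta_f}$, the parameters lying in a fixed compact subset of $\Theta$. In the lattice case suppose that $EM(\Z)$ has integer coordinates. Then $\alpha$ and $\beta$ are $O(1/n)$. The law of $\Z_e$ given $M(\Z)=EM(\Z)$ is well defined and has a density $q\le C$ with respect to $\pi_{\vartheta_e}$. With $z:=x-\psi'(\vartheta_e)$,
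\begin{equation}\label{eq:one}
q(x)=1+\alpha z-\frac\beta2\bigl(z^2-\psi''(\vartheta_e)\bigr)+O\bigl(n^{-3/2}(1+|z|^3)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The bounds on $\alpha$ and $\beta$ follow from Lemma~\ref{lem:inverse}. Let $p_T$ be the density, or mass function, of $M(\Z_T)$, and let $\bar y:=EM(\Z_T)$. By Bayes's formula, $q(x)$ is proportional to $p_T(\bar y-zv_e)$. Lemma~\ref{lem:local} provides $F>0$, not depending on $z$, such that this quantity is at most $CF$ and equals
\[
F\bigl\{1+\alpha z-\beta z^2/2+O(n^{-3/2}(1+|z|^3))\bigr\}.
\]
Its integral with respect to $\pi_{\vartheta_e}$ is $F\{1-\beta\psi''(\vartheta_e)/2+O(n^{-3/2})\}$, which is positive. Division gives the result.
\end{proof}

Taking for $T$ all cells but one shows in particular that $\X$ is well defined.

\subsection{A recursive scheme for many entries}

Let $S=\{e_1,\dots,e_k\}$ be admissible, listed in any order, and let $T_t$ be the complement of $\{e_1,\dots,e_t\}$. Given the values $x_1,\dots,x_t$ of the first $t$ entries, put
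\[
s_t:=\sum_{r\le t}\bigl(x_r-\psi'(\theta_{e_r})\bigr)v_{e_r}.
\]
Define the tilt $u_t\in\chi^\perp$ by
\begin{equation}\label{eq:tilt}
\sum_{f\in T_t}\bigl\{\psi'(\theta_f+u_t(f))-\psi'(\theta_f)\bigr\}v_f=-s_t .
\end{equation}
This says that the expected margins of the unobserved cells, after tilting, equal the margins which remain to be filled. There is at most one solution, because $\psi'$ is strictly increasing and $T_t$ is connected. If there is none, set $u_t:=0$. Note that $u_0=0$.

At step $t$ use the parameters $\vartheta_f:=\theta_f+u_{t-1}(f)$. Put $z_t:=x_t-\psi'(\vartheta_{e_t})$, and let $\alpha_t,\beta_t$ be given by (\ref{eq:alphabeta}) with $T=T_t$ and $e=e_t$. Two laws on $\R^k$ are defined by their transitions:
\begin{align}
G_S(dx_t\mid x_1,\dots,x_{t-1})&:=\pi_{\vartheta_{e_t}}(dx_t),\label{eq:G}\\
G_S^*(dx_t\mid x_1,\dots,x_{t-1})&:=C_t\exp\bigl(\alpha_tz_t-\beta_tz_t^2/2\bigr)\,\pi_{\vartheta_{e_t}}(dx_t),\label{eq:Gstar}
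\end{align}
where $C_t$ normalizes. Formula (\ref{eq:Gstar}) is the counterpart for arrays of the transition density of \cite{BC}.

\begin{theorem}\label{thm:recursive}
Assume \textup{(H1)} and \textup{(H2)}. For every admissible set $S$ of $k$ cells,
\[
\tv(P_S,G_S)\le C\frac{\sqrt k}{n},\qquad \tv(P_S,G_S^*)\le C\frac{\sqrt k}{n^{3/2}} .
\]
\end{theorem}

\begin{proof}
Call $(x_1,\dots,x_t)$ \emph{regular} if, for every $r\le t$, equation (\ref{eq:tilt}) at time $r$ has a solution and
\[
|z_r|\le(\log n)^2,\qquad \|u_r\|_\infty\le n^{-1/2}(\log n)^3 .
\]
Suppose that $(x_1,\dots,x_{t-1})$ is regular. The parameters $\vartheta_f$ then lie in a fixed compact subset of $\Theta$. By (\ref{eq:invariance}) and (\ref{eq:tilt}), the entries of $\X$ on $T_{t-1}$ are distributed as independent variables with laws $\pi_{\vartheta_f}$, conditioned to have their expected margins. So the $t$th transition of $P_S$ has the density $q$ of Proposition~\ref{prop:one} with respect to $\pi:=\pi_{\vartheta_{e_t}}$. Its relative entropy with respect to (\ref{eq:G}) is at most
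\[
\int(q-1)^2\,d\pi\le Cn^{-2}.
\]

Let $g$ be the density of (\ref{eq:Gstar}) with respect to $\pi$. For $|z_t|\le\sqrt n$ we have $g\ge c$, and (\ref{eq:one}) with Taylor's formula gives $|q-g|\le Cn^{-3/2}(1+z_t^4)$. In that range
\[
q\log(q/g)-q+g\le (q-g)^2/g\le Cn^{-3}(1+z_t^8).
\]
For $|z_t|>\sqrt n$ the left side is at most $C(1+z_t^2+e^{|\alpha_tz_t|})$, since $q\le C$. As $\pi$ has exponential tails, this range contributes $O(e^{-c\sqrt n})$ to the integral. The relative entropy with respect to (\ref{eq:Gstar}) is therefore at most $Cn^{-3}$.

Let $\widetilde P$ use the transitions of $P_S$ as long as the past is regular, and those of $G_S$ afterwards. Lemma~\ref{lem:regular} gives $\tv(P_S,\widetilde P)\le e^{-c(\log n)^2}$. By the chain rule the relative entropy of $\widetilde P$ with respect to $G_S$ is at most $Ck/n^2$, and Pinsker's inequality proves the first bound. The same argument with $G_S^*$ and $Ck/n^3$ proves the second.
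\end{proof}

\begin{remark}
Since $k\le n^2$, the second bound is $O(n^{-1/2})$ for every admissible set. This includes a block with $(1-\varepsilon)m$ rows and $(1-\varepsilon)n$ columns. Both laws can be simulated entry by entry, as (\ref{eq:tilt}) is the stationarity condition of a smooth convex function of $N-1$ variables.
\end{remark}

\section{For which sets of entries does independence hold?}\label{sec:indep}

Write $w_e:=\psi''(\theta_e)$. For an arbitrary set $S$ of cells and a line $\ell$, let $k_\ell$ be the number of cells of $S$ on $\ell$, and put
\[
\rho_\ell:=\frac{\sum_{e\in S,\,e\ni\ell}w_e}{\sum_{e\ni\ell}w_e},\qquad \Lambda(S):=\sum_{\ell\in V}\rho_\ell^2 .
\]
Thus $\rho_\ell$ is the share of the variance of the line carried by $S$, and $ck_\ell/n\le\rho_\ell\le Ck_\ell/n$. Define
\[
\Delta(S):=\tv\Bigl(\bigotimes_{\ell\in V}\mathcal N(0,1-\rho_\ell),\ \bigotimes_{\ell\in V}\mathcal N(0,1)\Bigr).
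\]
The Hellinger affinity of these two Gaussian laws is $\mathcal A=\prod_\ell\{1-\rho_\ell^2/(2-\rho_\ell)^2\}^{1/4}$. The inequalities $1-\mathcal A\le\Delta\le\sqrt{1-\mathcal A^2}$ give
\begin{equation}\label{eq:affinity}
1-\min\Bigl\{e^{-\Lambda(S)/16},\ \sqrt2\,(1-\max_\ell\rho_\ell)^{1/4}\Bigr\}\le\Delta(S)\le\sqrt{\Lambda(S)} .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. Then, uniformly in the margins,
\[
\lim_{n\to\infty}\ \max_S\ \bigl|\tv(P_S,Q_S)-\Delta(S)\bigr|=0,
\]
where the maximum runs over all sets of cells.
\end{theorem}

\begin{proof}
\emph{Step 1.} Fix $A,\varepsilon>0$ and consider first the sets for which
\begin{equation}\label{eq:moderate}
\Lambda(S)\le A,\qquad \max_\ell\rho_\ell\le1-\varepsilon .
\end{equation}
In Steps 1 and 2 the constants may depend on $A$ and $\varepsilon$, and all estimates are uniform under (\ref{eq:moderate}). By the Cauchy--Schwarz inequality,
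\begin{equation}\label{eq:size}
\sum_\ell k_\ell^2\le Cn^2,\qquad k:=|S|\le Cn^{3/2}.
\end{equation}
Every line has at least $cn$ cells outside $S$. A row and a column are thus joined by at least $(cn)^2-k$ walks of length three avoiding $S$, and $S$ is admissible for a smaller $\delta$. Theorem~\ref{thm:recursive} yields
\begin{equation}\label{eq:reduction}
\tv(P_S,Q_S)=\tv(G_S,Q_S)+O(n^{-1/4})=E_{Q_S}(1-L)_++O(n^{-1/4}),
\end{equation}
where $L:=dG_S/dQ_S$.

\emph{Step 2.} Let $D_{t,\ell}:=\sum_{f\in T_t,\,f\ni\ell}w_f$. In Appendix~\ref{app:final} the logarithms of the one-step ratios are summed. The result is that, in $Q_S$-probability,
\begin{equation}\label{eq:logL}
\log L=-\frac12\sum_\ell\log(1-\rho_\ell)-\frac12J+o(1),\qquad J:=\sum_\ell\frac{s_{k,\ell}^2}{D_{k,\ell}} .
\end{equation}
It is also shown there that, for independent standard normal variables $g_\ell$,
\begin{equation}\label{eq:J}
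E_{Q_S}h(J)-Eh\Bigl(\sum_\ell\frac{\rho_\ell}{1-\rho_\ell}\,g_\ell^2\Bigr)\longrightarrow0
\end{equation}
uniformly over $1$-Lipschitz functions $h$ bounded by $1$. The function $x\mapsto(1-e^{b-x/2})_+$ is of this kind for every real $b$. Moreover
\[
\prod_\ell(1-\rho_\ell)^{-1/2}\exp\Bigl(-\frac{\rho_\ell g_\ell^2}{2(1-\rho_\ell)}\Bigr)
\]
is the likelihood ratio of the two laws defining $\Delta(S)$. Hence $E_{Q_S}(1-L)_+=\Delta(S)+o(1)$. By (\ref{eq:reduction}), the theorem holds for the sets satisfying (\ref{eq:moderate}).

\emph{Step 3.} Suppose that $S$ violates (\ref{eq:moderate}). Adding one cell to a set changes $\Lambda$ and each $\rho_\ell$ by $O(1/n)$. So some $S'\subset S$ violates (\ref{eq:moderate}) but satisfies it with $A+1$ and $\varepsilon/2$. Put $\kappa:=\max(e^{-A/16},\sqrt2\,\varepsilon^{1/4})$. By (\ref{eq:affinity}), both $\Delta(S)$ and $\Delta(S')$ are at least $1-\kappa$. By Step 2,
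\[
\tv(P_S,Q_S)\ge\tv(P_{S'},Q_{S'})\ge1-\kappa-o(1).
\]
Therefore $|\tv(P_S,Q_S)-\Delta(S)|\le\kappa+o(1)$. Let $A\to\infty$ and $\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Assume \textup{(H1)} and \textup{(H2)}, and let $S$ depend on $n$.
\begin{itemize}
\item[\textup{(i)}] $\tv(P_S,Q_S)\to0$ if and only if $\sum_\ell k_\ell^2=o(n^2)$.
\item[\textup{(ii)}] If $n^{-2}\sum_\ell k_\ell^2\to\infty$, then $\tv(P_S,Q_S)\to1$.
\item[\textup{(iii)}] If $\max_\ell k_\ell=o(n)$ and $\Lambda(S)\to\lambda<\infty$, then $\tv(P_S,Q_S)\to2\Phi(\sqrt{\lambda/8})-1$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from Theorem~\ref{thm:main} and (\ref{eq:affinity}). In case (iii), Lyapunov's theorem shows that the logarithm of the Gaussian likelihood ratio converges in law to a normal variable $U$ with mean $-\lambda/4$ and variance $\lambda/2$. One has $E(1-e^U)_+=2\Phi(\sqrt{\lambda/8})-1$.
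\end{proof}

\begin{remark}
We have $4k^2/N\le\sum_\ell k_\ell^2\le2k^2$. So every set of $o(n)$ entries satisfies (\ref{eq:question}), and a part of one row shows that this cannot be improved. No set satisfies (\ref{eq:question}) unless it has $o(n^{3/2})$ entries, and sets spread evenly over the lines attain that bound.
\end{remark}

\section{Graphs conditioned on their degrees}\label{sec:graphs}

In this section the lines are the vertices of $V=\{1,\dots,n\}$, so that $N=n$, and the cells are the pairs of distinct vertices. Let $\mu$ be counting measure on $\{0,1\}$. Assume that the degree sequence consists of integers with even sum and equals $\sum_e\psi'(\theta_e)v_e$, where $\theta_{\{i,j\}}=a_i+a_j\in K$. Then $\X$ is a uniform graph with these degrees. A set of cells is now called $\delta$-connected if it joins any two distinct vertices by at least $\delta n^2$ walks of length three. We take $\chi=0$ and keep all other definitions.

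\begin{theorem}\label{thm:graphs}
Theorems~\ref{thm:recursive} and~\ref{thm:main} and Corollary~\ref{cor:criterion} hold in this setting.
\end{theorem}

\begin{proof}
The bipartite structure enters the proofs at three places.

(a) In Lemma~\ref{lem:inverse}, use $\sum_{i<j}(u_i+u_j)^2\ge(n-2)\|u\|_2^2$, which holds for all $u$. The matrix $\Sigma$ is invertible and the terms containing $\chi$ vanish.

(b) In Appendix~\ref{app:local}, integrate over the whole torus $\T^n$. The group $\mathcal K$ consists of the two constant vectors $0$ and $\pi$. To prove (\ref{eq:align}), choose by (\ref{eq:walk}) a vertex $i$ with $\sum_{j\ne i}W(\xi_i+\xi_j)\le C\mathcal E(\xi)/n$. Apply $W$ to
\[
2\xi_i=(\xi_i+\xi_j)+(\xi_i+\xi_l)-(\xi_j+\xi_l)
\]
and average over distinct $j,l\ne i$. This gives $W(2\xi_i)\le C\mathcal E(\xi)/n^2$. If $\sigma\in\{0,\pi\}$ is nearest to $\xi_i$, then $W(\xi_i-\sigma)\le W(2\xi_i)$ and $W(\xi_j-\sigma)\le2W(\xi_i+\xi_j)+2W(2\xi_i)$. Summing gives (\ref{eq:align}). The proof of Lemma~\ref{lem:minor}, with $n$ integration variables, now confines the integral to $\mathcal M$ and its translate by $(\pi,\dots,\pi)$. These two regions contribute equally, because all residual degree vectors have even sum. Only the constant $F$ in Lemma~\ref{lem:local} is affected.

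(c) In Step 1 of the proof of Theorem~\ref{thm:main}, the number of walks is at least $(cn)^2-n-2k$. In Appendix~\ref{app:final}, two cells are linked by at most four cells instead of two. Neither change affects the estimates.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Doubly stochastic matrices}

Let $\mu$ be Lebesgue measure on $(0,\infty)$. Then $\X$ is uniform on a transportation polytope and the $\Y_e$ are exponential. For $m=n$ and $\theta_e\equiv-1$, the matrix $\X/n$ is a uniform doubly stochastic matrix, and $\rho_\ell=k_\ell/n$. A $p\times p'$ block has $\Lambda=pp'(p+p')/n^2$. Corollary~\ref{cor:criterion} thus settles the question of Section~\ref{sec:context}.

\begin{corollary}
A $p\times p'$ block of a uniform $n\times n$ doubly stochastic matrix, multiplied by $n$, approaches an array of independent standard exponentials in total variation if and only if $pp'(p+p')=o(n^2)$. For a square block this means $p=o(n^{2/3})$, and \textup{(\ref{eq:profile})} holds.
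\end{corollary}

Since (\ref{eq:one}) is a pointwise estimate, it also applies to rare values of the entries.

\begin{corollary}
In the same model, $P(\max_e\X_e\le2\log n+b)\to\exp(-e^{-b})$ for every real $b$.
\end{corollary}

\begin{proof}
Fix $k$, and take any $k$ cells and values $x_1,\dots,x_k\in(0,(\log n)^2/2)$. Lemma~\ref{lem:retilt} gives $\|u_t\|_\infty=O((\log n)^2/n)$. By Proposition~\ref{prop:one}, the joint density of these entries is $(1+o(1))e^{-x_1-\dots-x_k}$, uniformly. The bound $q\le C$ shows that a given entry exceeds $(\log n)^2/2$ with probability $o(n^{-2k})$. Hence all $k$ entries exceed $2\log n+b$ with probability $(1+o(1))n^{-2k}e^{-kb}$. The factorial moments of the number of exceedances converge to those of a Poisson variable with mean $e^{-b}$.
\end{proof}

\subsection{Contingency tables and regular graphs}

For counting measure on $\{0,1,2,\dots\}$, $\X$ is a uniform contingency table. The $\Y_e$ are geometric, and their means form the typical table of \cite{Bar}. Condition (H2) asks that $m$ and $n$ be comparable and that these means lie between two positive constants. Theorem~\ref{thm:recursive} with $k=1$ then places every entry within $O(1/n)$ of its geometric law. Corollary~\ref{cor:criterion} identifies all the sets of entries for which the geometric approximation holds jointly. Counting measure on $\{0,1\}$ gives the same conclusions for binary matrices.

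Finally, consider a uniform $d$-regular graph on $n$ vertices, with $d/n$ bounded away from $0$ and $1$. Let $S$ consist of the pairs within a fixed set of $p$ vertices, so that $\Lambda=p(p-1)^2/(n-1)^2$. If $p/n^{2/3}\to\gamma\in[0,\infty]$, Theorem~\ref{thm:graphs} shows that the distance between the induced subgraph and the binomial random graph with edge probability $d/(n-1)$ tends to $2\Phi(\sqrt{\gamma^3/8})-1$.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Three lemmas on the residual margins}

Let $T$ be $\delta$-connected, and let $W\ge0$ be an even function with $W(s+s')\le2W(s)+2W(s')$. A walk $f_1,f_2,f_3$ between the two lines of a cell $e$ satisfies $u(e)=u(f_1)-u(f_2)+u(f_3)$. Each cell occupies a given position in at most $n^2$ walks. Summing over all walks of $T$ from a row to a column, we obtain
\begin{equation}\label{eq:walk}
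\sum_{\text{all cells }e}W(u(e))\le\frac{12}{\delta}\sum_{f\in T}W(u(f)).
\end{equation}
For a line $\ell$ and a cell $e$ put $b_\ell(e):=n^{-1}\mathbf 1_{\ell\in e}+n^{-2}$. Estimates of the following type are familiar from \cite{BH,IM}.

\begin{lemma}\label{lem:inverse}
Let $\Sigma=\sum_{f\in T}\omega_fv_fv_f^\top$ with $c\le\omega_f\le C$, and let $D$ be its diagonal part. Then $\Sigma$ is invertible on $\chi^\perp$, $\|\Sigma^+\|_{\mathrm{op}}\le C/n$, and all entries of $\Sigma^+-D^{-1}$ are $O(n^{-2})$. Consequently, for every $y\in\R^V$ and every cell $e$,
\[
\|\Sigma^+y\|_\infty\le\frac Cn\|y\|_\infty,\qquad |(\Sigma^+v_e)_\ell|\le Cb_\ell(e),\qquad \sum_f|\langle v_e,\Sigma^+v_f\rangle|\le C .
\]
\end{lemma}

\begin{proof}
For $u\perp\chi$, the sum of $u(e)^2$ over all cells is at least $m\|u\|_2^2$. So (\ref{eq:walk}) with $W(s)=s^2$ gives the first two assertions. Write $\Sigma=D+B$ and $\Pi=\chi\chi^\top/N$. From $\Sigma\Sigma^+=\Sigma^+\Sigma=I-\Pi$ we get
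\[
\Sigma^+=D^{-1}(I-\Pi-B\Sigma^+),\qquad B\Sigma^+=(B-B\Pi-B\Sigma^+B)D^{-1}.
\]
The entries of $B$ and $B\Pi$ are bounded. So are those of $B\Sigma^+B$, since the rows of $B$ have Euclidean norm $O(\sqrt n)$. The diagonal entries of $D$ are of order $n$. Thus $B\Sigma^+$ has entries $O(1/n)$, as does $\Pi$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:retilt}
Let the parameters $\vartheta_f$, $f\in T$, lie in a fixed compact subset of $\Theta$, and let $\Sigma$ have weights $\psi''(\vartheta_f)$. If $y\perp\chi$ and $\|y\|_\infty\le c_0n$, with $c_0$ a small constant, then the equation
\[
\sum_{f\in T}\{\psi'(\vartheta_f+u(f))-\psi'(\vartheta_f)\}v_f=y
\]
has a solution $u\perp\chi$ with $\|u-\Sigma^+y\|_\infty\le C\|y\|_\infty^2/n^2$. If moreover $y=zv_e$, then
\[
|u_\ell-z(\Sigma^+v_e)_\ell|\le Cz^2b_\ell(e)/n .
\]
\end{lemma}

\begin{proof}
For small $\|u\|_\infty$ the left side of the equation is $\Sigma u+R(u)$, where $R(u)\perp\chi$ and
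\[
|R_\ell(u)|\le C\sum_{f\ni\ell}u(f)^2\le C(nu_\ell^2+\|u\|_2^2)\le Cn\|u\|_\infty^2 .
\]
Take $C_1$ large and then $c_0$ small. By Lemma~\ref{lem:inverse}, the continuous map $u\mapsto\Sigma^+(y-R(u))$ preserves the set $\{u\perp\chi:\|u\|_\infty\le C_1\|y\|_\infty/n\}$. Brouwer's theorem gives a fixed point. It solves the equation and obeys the first bound.

Let $y=zv_e$. By the mean value theorem $\bar\Sigma u=y$, where $\bar\Sigma$ is again a matrix as in Lemma~\ref{lem:inverse}. Hence $|u_\ell|\le C|z|b_\ell(e)$. It follows that $|R_\ell(u)|\le Cz^2b_\ell(e)$ and $\|R(u)\|_1\le Cz^2/n$. Finally,
\[
|(\Sigma^+R(u))_\ell|\le C\bigl(|R_\ell(u)|/n+\|R(u)\|_1/n^2\bigr)\le Cz^2b_\ell(e)/n .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:regular}
Under the hypotheses of Theorem~\ref{thm:recursive}, the whole path is regular with $P_S$-probability at least $1-e^{-c(\log n)^2}$.
\end{lemma}

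\begin{proof}
Given a regular past, Proposition~\ref{prop:one} shows that $|z_t|>(\log n)^2$ has conditional probability at most $e^{-c(\log n)^2}$. Let $\hat z_t:=z_t$ if the past is regular and $|z_t|\le(\log n)^2$, and $\hat z_t:=0$ otherwise. By (\ref{eq:one}), the conditional mean of $\hat z_t$ is $O(1/n)$.

Suppose that the past is regular and $|z_t|\le(\log n)^2$. Subtracting (\ref{eq:tilt}) at times $t$ and $t-1$ shows that $u_t-u_{t-1}$ has to solve the equation of Lemma~\ref{lem:retilt} with $T=T_t$ and $y=-z_tv_{e_t}$. Thus $u_t$ exists, and
\[
u_{t,\ell}-u_{t-1,\ell}=d_{t,\ell}\hat z_t+O\bigl(b_\ell(e_t)(\log n)^4/n\bigr).
\]
Here $d_{t,\ell}$ depends on the past only and $|d_{t,\ell}|\le Cb_\ell(e_t)$; set it to $0$ when the past is not regular. We have $\sum_tb_\ell(e_t)\le2$ and $\sum_tb_\ell(e_t)^2\le C/n$. At every time of the above kind, $u_{t,\ell}$ therefore differs by $O((\log n)^4/n)$ from the martingale
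\[
\sum_{r\le t}d_{r,\ell}\bigl(\hat z_r-E(\hat z_r\mid x_1,\dots,x_{r-1})\bigr).
\]
Its increments are bounded by $Cb_\ell(e_r)(\log n)^2$. By Azuma's inequality, its absolute value exceeds $\frac12n^{-1/2}(\log n)^3$ with probability at most $2e^{-c(\log n)^2}$. A union bound over $t$ and $\ell$ ends the proof.
\end{proof}

\subsection{The local expansion used in Proposition \ref{prop:one}}\label{app:local}

We keep the notation of Proposition~\ref{prop:one}. Let $\T=\R$ and $\|s\|=|s|$ in the continuous case. Let $\T=\R/2\pi\mathbb Z$ and $\|s\|=\operatorname{dist}(s,2\pi\mathbb Z)$ in the lattice case. From now on
\[
W(s):=\log(1+\|s\|^2),\qquad \tau:=n^{-1/2}\log n .
\]
This function $W$ satisfies the hypothesis of (\ref{eq:walk}).

The characteristic function $\varphi_f$ of $\Z_f-E\Z_f$ satisfies $|\varphi_f|\le e^{-cW}$. Near $0$ this is Taylor's formula, and on compact subsets of $\T\setminus\{0\}$ it follows from (H1) by continuity. At infinity it follows from the bound $|\varphi_f(s)|\le C/|s|$ for densities of bounded variation. The variation is bounded uniformly for $\vartheta\in[\theta_1,\theta_2]\subset\Theta$, because $e^{\vartheta x}/(e^{\theta_1x}+e^{\theta_2x})$ is unimodal and at most $1$. For $C$ large, the function $\hat\varphi_f:=\max(|\varphi_f|,e^{-CW})$ equals $|\varphi_f|$ in a fixed neighborhood of $0$, and
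\begin{equation}\label{eq:majorant}
e^{-CW}\le\hat\varphi_f\le e^{-cW}.
\end{equation}

Let $\mathcal K:=\{s\chi:s\in\T\}$ and $\Omega:=\T^V/\mathcal K$. We identify $\Omega$ with $\T^{N-1}$ by setting one coordinate to zero; Lebesgue measure does not depend on which one. Let $\mathcal M\subset\Omega$ be the image of the set of real vectors $\xi$ with $|\xi(f)|\le\tau$ for all cells $f$. Under the identification, all coordinates of such a vector are at most $2\tau$ in absolute value.

\begin{lemma}\label{lem:minor}
We have
\[
\int_{\Omega\setminus\mathcal M}\prod_{f\in T}|\varphi_f(\xi(f))|\,d\xi\le e^{-c(\log n)^2}\int_{\mathcal M}\prod_{f\in T}|\varphi_f(\xi(f))|\,d\xi .
\]
\end{lemma}

\begin{proof}
Put $\mathcal E(\xi):=\sum_{f\in T}W(\xi(f))$. For every $\xi$ there is $\sigma\in\mathcal K$ such that
\begin{equation}\label{eq:align}
\sum_\ell W(\xi_\ell-\sigma_\ell)\le C\mathcal E(\xi)/n .
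\end{equation}
Indeed, by (\ref{eq:walk}) some row $i$ satisfies $\sum_jW(\xi_i+\xi_j)\le C\mathcal E(\xi)/n$, where $j$ runs over the columns. With $\sigma=\xi_i\chi$ this bounds the terms of (\ref{eq:align}) indexed by columns. For the rows $i'$, average $W(\xi_{i'}-\xi_i)\le2W(\xi_{i'}+\xi_j)+2W(\xi_i+\xi_j)$ over $j$, sum over $i'$ and use (\ref{eq:walk}) again.

Summing over the possible rows $i$, we obtain for every fixed $c>0$
\[
\int_\Omega e^{-c\mathcal E/2}\,d\xi\le m\Bigl(\int_\T e^{-c'nW(s)}\,ds\Bigr)^{N-1}\le(C/\sqrt n)^{N-1}.
\]
On the other hand, the cube $\|\xi\|_\infty\le n^{-1/2}$ contributes at least $(c/\sqrt n)^{N-1}$ to the integral of $\prod_f\hat\varphi_f(\xi(f))$. Let $\nu$ be the probability measure on $\Omega$ with density proportional to this product. By (\ref{eq:majorant}), $\nu(\mathcal E>C_1n)\le e^{-n}$ for $C_1$ large. Outside this event the left side of (\ref{eq:align}) is at most a constant $C_2$.

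Fix a line $\ell$. Let $\mathcal B_\ell$ be the event that some $\sigma\in\mathcal K$ satisfies
\[
\sum_{\ell'\ne\ell}W(\xi_{\ell'}-\sigma_{\ell'})\le C_2\quad\text{and}\quad\|\xi_\ell-\sigma_\ell\|>\tau/2 .
\]
Set a coordinate other than $\xi_\ell$ to zero, and condition on all coordinates but $\xi_\ell$. If the first inequality has a solution, fix one and call it $\sigma^0$. Any other solution is within $O(n^{-1/2})$ of $\sigma^0$ in each coordinate. So $\mathcal B_\ell$ forces $\|r\|>\tau/4$, where $r:=\xi_\ell-\sigma^0_\ell$. We have
\[
\tfrac12\delta nW(r)-C_2\le\sum_{f\in T,\,f\ni\ell}W(\xi(f))\le2nW(r)+2C_2 .
\]
By (\ref{eq:majorant}), the conditional density of $r$ is at most $C\sqrt n\,e^{-cnW(r)}$. Hence $\nu(\mathcal B_\ell)\le e^{-c(\log n)^2}$. A point with $\mathcal E\le C_1n$ which lies in no $\mathcal B_\ell$ belongs to $\mathcal M$. Thus $\nu(\Omega\setminus\mathcal M)\le e^{-c(\log n)^2}$. The lemma follows, since $\hat\varphi_f(\xi(f))\ge|\varphi_f(\xi(f))|$ with equality on $\mathcal M$.
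\end{proof}

\begin{lemma}\label{lem:local}
There is $F>0$ such that, for all real $z$ for which $\bar y-zv_e$ is an integer vector in the lattice case, and for all real $z$ in the continuous case,
\[
p_T(\bar y-zv_e)\le CF,\qquad p_T(\bar y-zv_e)=F\bigl\{1+\alpha z-\beta z^2/2+O(n^{-3/2}(1+|z|^3))\bigr\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: inversion.} The density $p_T$ refers to $N-1$ coordinates of the margins, and
\begin{equation}\label{eq:inversion}
p_T(\bar y-zv_e)=(2\pi)^{1-N}\int_\Omega e^{\ii z\xi(e)}\prod_{f\in T}\varphi_f(\xi(f))\,d\xi .
\end{equation}
In the continuous case, $p_T(y)$ is the integral of the product density over the arrays with margins $y$. To have (\ref{eq:inversion}) at every point, we check that this function is continuous. Every cut of $T$ separates some row from some column, and so contains at least $\delta n/3$ cells. A $4$-edge-connected graph has two edge-disjoint spanning trees \cite{NW}. The margins of the entries on a spanning tree have a bounded density. By Fubini's theorem, $p_T$ is thus the convolution of two square integrable functions and a probability measure, and is continuous.

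Let $\zeta$ be a smooth even real function, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put
\[
h_f(s):=\zeta(s/\tau)\bigl\{\log\varphi_f(s)+\psi''(\vartheta_f)s^2/2\bigr\},\qquad H(\xi):=\sum_{f\in T}h_f(\xi(f)).
\]
The real part of $h_f$ is even and its imaginary part is odd. For all $s$,
\[
|h_f'(s)|\le Cs^2,\quad |h_f''(s)|\le C\tau,\quad |\re h_f(s)|\le Cs^4,\quad |\re h_f'(s)|\le C\tau^3 .
\]
For $|s|\le\tau$ we also have $h_f'(s)=-\ii\psi'''(\vartheta_f)s^2/2+O(|s|^3)$. On $\mathcal M$ the product in (\ref{eq:inversion}) equals $\exp(-\langle\xi,\Sigma\xi\rangle/2+H(\xi))$.

\emph{Step 2: the main term does not vanish.} Now let $\xi:=(\Sigma^+)^{1/2}g$, with $g$ a standard normal vector. The variables $\xi(f)$ have covariances $\Gamma(f,f')$ and variances $O(1/n)$. As a function of $g$, $\re H$ has mean $O(1)$ and Lipschitz constant $O(n\tau^3)=o(1)$. By Gaussian concentration, $e^{\re H}-e^{E\re H}$ tends to $0$ in every $L^r$ with $r<\infty$. In particular $e^H$ is bounded in these spaces.

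The variable $\im H$ is centered. Each partial derivative of $H$ with respect to $\xi$ is bounded in $L^4$. Hence, as a function of $g$, $\im H$ has a gradient whose norm is bounded in $L^4$, and a Hessian of operator norm $O(\tau)$. Its variance $\varsigma^2$ is bounded, by the Poincar\'e inequality. If $\varsigma^2\le1$, then $E\cos(\im H)\ge1/2$. Otherwise we use the second order Poincar\'e inequality \cite[Theorem 2.2]{Cha}. It states that a $C^2$ function $U(g)$ with finite fourth moment and variance $\varsigma^2$ lies within total variation distance
\[
2\sqrt5\,\varsigma^{-2}\bigl(E\|\nabla U\|_2^4\bigr)^{1/4}\bigl(E\|\nabla^2U\|_{\mathrm{op}}^4\bigr)^{1/4}
\]
of the normal law with the same mean and variance. This gives $E\cos(\im H)=e^{-\varsigma^2/2}+O(\tau)$. The number $Ee^H$ is real, by the symmetry $\xi\mapsto-\xi$. In both cases, therefore,
\[
c\le Ee^H\le C .
\]

The Gaussian probability that $|\xi(f)|>\tau$ for some cell $f$ is at most $e^{-c(\log n)^2}$. Together with (\ref{eq:inversion}) and Lemma~\ref{lem:minor}, this yields $F>0$ such that, uniformly in $z$,
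\begin{equation}\label{eq:ratio}
p_T(\bar y-zv_e)=F\Bigl\{\frac{Ee^{\ii z\xi(e)+H}}{Ee^H}+O\bigl(e^{-c(\log n)^2}\bigr)\Bigr\}.
\end{equation}
The first assertion follows.

\emph{Step 3: two moments.} For any cell $e'$ put $U_{e'}:=\sum_{f\in T}\Gamma(e',f)h_f'(\xi(f))$. By Lemma~\ref{lem:inverse}, its $L^4$ norm is $O(1/n)$. Gaussian integration by parts and H\"older's inequality give
\[
E[\xi(e')^2e^H]=\Gamma(e',e')Ee^H+E[\xi(e')U_{e'}e^H]=\Gamma(e',e')Ee^H+O(n^{-3/2}).
\]
Integrate by parts once more, and use the expansion of $h_f'$, the last display and $\sum_f|\Gamma(e,f)|\le C$. We obtain
\begin{align*}
E[\xi(e)e^H]=E[U_ee^H]&=-\frac\ii2\sum_{f\in T}\Gamma(e,f)\psi'''(\vartheta_f)E[\xi(f)^2e^H]+O(n^{-3/2})\\
&=-\ii\alpha Ee^H+O(n^{-3/2}).
\end{align*}
It remains to insert $e^{\ii z\xi(e)}=1+\ii z\xi(e)-z^2\xi(e)^2/2+O(|z\xi(e)|^3)$ in (\ref{eq:ratio}).
\end{proof}

\subsection{Final step of the proof of Theorem \ref{thm:main}}\label{app:final}

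Assume (\ref{eq:moderate}) and work under $Q_S$. The variables $y_t:=\Y_{e_t}-\psi'(\theta_{e_t})$ are independent and centered, with variances $w_t:=w_{e_t}$ and uniformly exponential tails. All the numbers $D_{t,\ell}$ are deterministic and of order $n$. Random terms written $o(1)$ tend to zero in probability.

\begin{proof}[Proof of \textup{(\ref{eq:logL})}]
Put $\eta_t:=u_{t-1}(e_t)$. By (\ref{eq:G}),
\begin{equation}\label{eq:Lexact}
\log L=\sum_{t=1}^k\Bigl[\eta_ty_t-\bigl\{\psi(\theta_{e_t}+\eta_t)-\psi(\theta_{e_t})-\eta_t\psi'(\theta_{e_t})\bigr\}\Bigr].
\end{equation}
We compare $\eta_t$ with the tilt that would be needed if the two lines of $e_t$ were treated separately, namely
\[
\lambda_t:=\sum_{\ell\in e_t}\lambda_{t,\ell},\qquad \lambda_{t,\ell}:=-s_{t-1,\ell}/D_{t,\ell}.
\]
By (\ref{eq:size}),
\begin{equation}\label{eq:lambda}
E\sum_t\sum_{\ell\in e_t}\lambda_{t,\ell}^2\le Cn^{-2}\sum_\ell k_\ell^2\le C .
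\end{equation}
Let $\mathcal G_t$ be the event $\|s_t\|_\infty\le\sqrt n\log n$. By Bernstein's inequality, all these events hold together with probability tending to $1$. On $\mathcal G_{t-1}$, apply Lemmas~\ref{lem:retilt} and~\ref{lem:inverse} to $T_{t-1}$ with the fixed parameters $\theta_f$. Since $D_{t,\ell}^{-1}-D_{t-1,\ell}^{-1}=O(n^{-2})$, they give $|\eta_t|\le Cn^{-1/2}\log n$ and
\[
\eta_t=\lambda_t+\sum_{r<t}a_{tr}y_r+O((\log n)^2/n),
\]
with deterministic coefficients $a_{tr}=O(n^{-2})$. Consequently
\[
\sum_tE\bigl[(\eta_t-\lambda_t)^2\mathbf 1_{\mathcal G_{t-1}}\bigr]\le Ck(\log n)^4/n^2\longrightarrow0 .
\]
The martingale $\sum_t(\eta_t-\lambda_t)\mathbf 1_{\mathcal G_{t-1}}y_t$ therefore tends to $0$ in $L^2$. Expand $\psi$ to second order in (\ref{eq:Lexact}), and use (\ref{eq:lambda}) with the Cauchy--Schwarz inequality. This gives
\[
\log L=\sum_t\bigl(\lambda_ty_t-w_t\lambda_t^2/2\bigr)+o(1).
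\]

The cross term $\sum_tw_t\prod_{\ell\in e_t}\lambda_{t,\ell}$ is a linear combination of the products $y_ry_{r'}$ with $r\ne r'$, since $e_t$ is the only cell common to its two lines. Two given cells $e_r,e_{r'}$ are linked in this way by at most two cells $e_t$, so the coefficients are $O(n^{-2})$. The second moment of the cross term is thus $O(k^2/n^4)=O(1/n)$, and
\begin{equation}\label{eq:split}
\log L=\sum_t\sum_{\ell\in e_t}\bigl(\lambda_{t,\ell}y_t-w_t\lambda_{t,\ell}^2/2\bigr)+o(1).
\end{equation}
For $\ell\in e_t$ we have $s_{t,\ell}=s_{t-1,\ell}+y_t$ and $D_{t,\ell}=D_{t-1,\ell}-w_t$. Expanding the square shows that
\begin{align*}
\lambda_{t,\ell}y_t-\frac{w_t\lambda_{t,\ell}^2}2
={}&\frac{s_{t-1,\ell}^2}{2D_{t-1,\ell}}-\frac{s_{t,\ell}^2}{2D_{t,\ell}}+\frac12\log\frac{D_{t-1,\ell}}{D_{t,\ell}}\\
&+\frac{y_t^2-w_t}{2D_{t,\ell}}+O\Bigl(\frac{\lambda_{t,\ell}^2}n+\frac1{n^2}\Bigr).
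\end{align*}
When this is summed as in (\ref{eq:split}), the first line telescopes along each $\ell$, and $D_{k,\ell}/D_{0,\ell}=1-\rho_\ell$. The terms containing $y_t^2-w_t$ have a centered sum of variance $O(k/n^2)$. The remainders add up to $o(1)$ by (\ref{eq:size}) and (\ref{eq:lambda}). This proves (\ref{eq:logL}).
\end{proof}

\begin{proof}[Proof of \textup{(\ref{eq:J})}]
Write $J=\sum_{r,r'}c_{rr'}y_ry_{r'}$, where $c_{rr'}:=\sum_{\ell\in e_r\cap e_{r'}}D_{k,\ell}^{-1}$. The diagonal part has variance $O(k/n^2)$, so it may be replaced by its mean. The same holds, with the same mean, when the $y_r$ are replaced by independent centered normal variables of variances $w_r$.

For the off-diagonal part we make this replacement one variable at a time, by Lindeberg's method as in \cite{MOO}. Put $I_r:=\sum_{r'\ne r}c_{rr'}^2$. Then $I_r\le C/n$, and $\sum_rI_r\le C$ by (\ref{eq:size}). The off-diagonal part is an affine function of the $r$th variable. At every stage its slope is a sum of independent centered terms with fourth moment at most $CI_r^2$. For a smooth test function $h$, Taylor's formula therefore bounds the total error by
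\[
C\|h'''\|_\infty\sum_rI_r^{3/2}\le C\|h'''\|_\infty\,n^{-1/2}.
\]
After smoothing, it suffices to prove (\ref{eq:J}) for normal $y_r$.

In that case $J$ is the squared norm of the centered normal vector $(s_{k,\ell}/\sqrt{D_{k,\ell}})_\ell$. Its covariance matrix has diagonal entries $\rho_\ell/(1-\rho_\ell)$, and at most $2k$ other nonzero entries, each $O(1/n)$. So $J$ has the law of $\sum_\ell\nu_\ell g_\ell^2$, where the $\nu_\ell$ are the eigenvalues of this matrix. By the Hoffman--Wielandt inequality \cite{HW}, the Euclidean distance between the ordered spectra of two symmetric matrices is at most the Hilbert--Schmidt norm of their difference. The eigenvalues can thus be labeled so that
\[
\sum_\ell\Bigl(\nu_\ell-\frac{\rho_\ell}{1-\rho_\ell}\Bigr)^2\le\frac{Ck}{n^2}\longrightarrow0 .
\]
Comparing traces gives $\sum_\ell\nu_\ell=\sum_\ell\rho_\ell/(1-\rho_\ell)$. Hence $\sum_\ell\{\nu_\ell-\rho_\ell/(1-\rho_\ell)\}g_\ell^2$ tends to $0$ in $L^2$, and (\ref{eq:J}) follows.
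\end{proof}

\end{document}
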